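\documentclass[10pt,a4paper,oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\BP}{\mathbb P}
\newcommand{\TT}{\mathbf T}
\newcommand{\RR}{\mathbf R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bS}{\mathbf S}
\newcommand{\oO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sv}{\mathsf v}
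\newcommand{\DT}{\widehat{\mathsf{DT}}}
\newcommand{\V}{\widehat{\mathsf V}}
\newcommand{\he}{\widehat{\mathfrak e}}
\newcommand{\ha}{\widehat{\mathfrak a}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\allowdisplaybreaks

\title[The refined Donaldson-Thomas formula for local curves]{A short proof of the refined Donaldson-Thomas formula for local curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Monavari's formula for the $K$-theoretic Donaldson-Thomas partition function of a local curve, valid in every genus and degree. We write the partition function as a sum of integrals over Cartesian powers of the curve, and we show that the same integrands sum to the 1-leg vertex. Taking logarithms reduces both sums to the small diagonal, where they can be compared directly. The argument needs neither the scheme structure of the torus fixed locus, nor cobordism, nor a toric computation.
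\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A \emph{local curve} is a threefold $X=\Tot_C(L_1\oplus L_2)$, where $L_1,L_2$ are line bundles on a smooth connected complex projective curve $C$. Okounkov-Pandharipande \cite{OP} determined its cohomological Donaldson-Thomas (DT) theory by degeneration and localisation. For the $K$-theoretic refinement of Nekrasov-Okounkov \cite{NO}, Monavari \cite[Thm.~1.1]{Mon} expressed the partition function, in all genera and degrees, through the 1-leg equivariant vertex.

This paper contains:
\begin{itemize}
\item a new proof of Monavari's formula in its full generality, cf.~Theorem \ref{thm:main},
\item a form of the answer which involves only the first two Laurent coefficients of the logarithm of the vertex, cf.~Theorem \ref{thm:log}.
\end{itemize}
Besides the foundations of virtual classes, we use three standard results: virtual Riemann-Roch, the arm-leg formula and the exponential formula. Each is stated where it is needed.

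\subsection{Refined Donaldson-Thomas theory}
Let $g$ be the genus of $C$, and put $k_i=\deg L_i$. The torus $\TT=(\BC^*)^2$ scales $L_1,L_2$ with characters $t_1,t_2$. We write
\[
\BK=\BQ(t_1^{1/2},t_2^{1/2}),\qquad [x]=x^{1/2}-x^{-1/2}.
\]
The Hilbert scheme $\Hilb^n(X,d[C])$ of proper subschemes $Z\subset X$ of class $d[C]$ with $\chi(\oO_Z)=n$ has a $\TT$-equivariant perfect obstruction theory \cite{HT}. Its virtual tangent class $T^{\vir}$ is the pushforward along $X$ of $-\RR\mathcal Hom(\CI,\CI)_0$, where $\CI$ is the universal ideal sheaf. On the fixed locus $M_{d,n}$, the fixed part of the obstruction theory defines virtual cycles, and the movable part of $T^{\vir}$ is the virtual normal bundle $N^{\vir}$ \cite{BF,GP}. The partition function is
\begin{equation}\label{eq:DT}
\DT_d(X,q)=\sum_{n\in\BZ}q^n\,\chi\left(M_{d,n},\frac{\oO^{\vir}\otimes K_{\vir}^{1/2}}{\he(N^{\vir})}\right)\in\BK(\!(q)\!).
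\end{equation}
Here $\oO^{\vir}$ and $K_{\vir}$ are the virtual structure sheaf and virtual canonical bundle of $M_{d,n}$. The operator $\he$ takes sums to products and a line bundle $x$ to $[x]$.

For a box $\Box$ of a Young diagram $\lambda$, with arm length $a(\Box)$ and leg length $\ell(\Box)$, set
\[
w_\Box=t_1^{-\ell(\Box)}t_2^{a(\Box)+1},\qquad w'_\Box=t_1^{\ell(\Box)+1}t_2^{-a(\Box)}.
\]

\begin{theorem}[{Monavari \cite[Thm.~1.1]{Mon}}]\label{thm:main}
For every local curve $X$ and every $d\geq0$,
\[
\DT_d(X,q)=\sum_{|\lambda|=d}\left(q^{|\lambda|}\widehat A_\lambda\right)^{1-g}\left(q^{-n(\lambda)}\widehat B_\lambda\right)^{k_1}\left(q^{-n(\overline\lambda)}\widehat C_\lambda\right)^{k_2},
\]
where
\begin{align*}
\widehat A_\lambda&=\prod_{\Box\in\lambda}\frac1{[w_\Box][w'_\Box]}\cdot\left.\left(\V_\lambda(t_1,t_2,t_3)\,\V_\lambda(t_1,t_2,t_3^{-1})\right)\right|_{t_3=1},\\
\widehat B_\lambda&=\prod_{\Box\in\lambda}\frac{[w_\Box]^{\ell(\Box)}}{[w'_\Box]^{\ell(\Box)+1}}\cdot\left.\left(\frac{\V_\lambda(t_1,t_2,t_3^{-1})}{\V_\lambda(t_1t_3^2,t_2,t_3^{-1})}\right)\right|_{t_3=1}^{1/2},\\
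\widehat C_\lambda&=\prod_{\Box\in\lambda}\frac{[w'_\Box]^{a(\Box)}}{[w_\Box]^{a(\Box)+1}}\cdot\left.\left(\frac{\V_\lambda(t_1,t_2,t_3^{-1})}{\V_\lambda(t_1,t_2t_3^2,t_3^{-1})}\right)\right|_{t_3=1}^{1/2}.
\end{align*}
\end{theorem}

The \emph{1-leg vertex} $\V_\lambda(t_1,t_2,t_3)$ is a power series in $q$ with constant term $1$, and the square roots are those with constant term $1$. The definitions of $\V_\lambda$, $n(\lambda)$ and $n(\overline\lambda)$ are recalled in Section \ref{sec:spp}.

\subsection{The logarithm of the vertex}
We obtain Theorem \ref{thm:main} from the next statement. Set
\begin{align*}
\mathbf f_\lambda&=|\lambda|(1-g)-k_1n(\lambda)-k_2n(\overline\lambda),\\
\mathsf E_\lambda&=\prod_{\Box\in\lambda}[w_\Box]^{g-1+\ell(\Box)k_1-(a(\Box)+1)k_2}\,[w'_\Box]^{g-1-(\ell(\Box)+1)k_1+a(\Box)k_2}.
\end{align*}

\begin{theorem}[Section \ref{sec:full}]\label{thm:log}
For every Young diagram $\lambda$ there are series $\Phi_\lambda,\Psi_\lambda\in q\BK[\![q]\!]$ such that
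\[
\log\V_\lambda(t_1,t_2,e^z)=\frac{\Phi_\lambda}{z}+\Psi_\lambda+O(z).
\]
For every local curve $X$ and every $d\geq0$,
\[
\DT_d(X,q)=\sum_{|\lambda|=d}q^{\mathbf f_\lambda}\,\mathsf E_\lambda\cdot\exp\left((2-2g)\Psi_\lambda+k_1t_1\frac{\partial\Phi_\lambda}{\partial t_1}+k_2t_2\frac{\partial\Phi_\lambda}{\partial t_2}\right).
\]
\end{theorem}

\subsection{Strategy of the proof}
Fix $\lambda$. Both sides of the formula are expanded over sequences $\bS=(S_1,\dots,S_r)$ of connected skew diagrams $\mu\setminus\lambda$, which we call \emph{blocks}.

\subsubsection{The vertex}
To each $\bS$ we attach an explicit power series $W_\bS$, independent of $X$. A count of lattice paths shows that $\V_\lambda$ is a weighted sum of specialisations of the $W_\bS$ (Proposition \ref{prop:vertex}).

\subsubsection{Localisation}
Placing the block $S_a$ over a point $x_a\in C$ defines a map from $C^r$ to the fixed locus. These maps account for the whole virtual class, as a tangent space computation at distinct points $x_a$ shows. The integrand on $C^r$ is the same series $W_\bS$, evaluated on the diagonals and on the Chern classes of $L_1,L_2,T_C$ (Corollary \ref{cor:integrals}).

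\subsubsection{Connected terms}
The logarithm of either sum retains only those monomials whose diagonals connect all $r$ points. Such a monomial is supported on the small diagonal $C\subset C^r$. The two sums therefore equal $\exp(H/z_3)$ and $\exp\int_CH$ for one power series $H(z_1,z_2,z_3)$ (Proposition \ref{prop:exp}). Both theorems are read off from the terms of $H$ of degree at most one.

\subsection{Relation to earlier work}
The proof in \cite{Mon}, which builds on \cite{Mon22}, has four steps. The fixed locus is identified, as a scheme, with a union of skew nested Hilbert schemes. These are shown, using \cite{GLMRS}, to be reduced and regularly embedded in products of symmetric powers of $C$. A universality result for integrals over such products \cite[Prop.~5.3]{Mon22} and a cobordism argument in the style of \cite{EGL} then reduce the problem to $C=\BP^1$. A second localisation treats that case. Our proof needs none of these steps. From \cite{Mon} we keep the weight decomposition of a fixed ideal and the idea of computing $T^{\vir}$ on the zero section.

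The closest work on the geometric side is that of Schimpf \cite[Sec.~2]{Sch} and Graffeo-Lella-Monavari-Ricolfi-Sammartano \cite{GLMRS}. They found that decompositions into connected skew diagrams index the irreducible components of double nested Hilbert schemes. Schimpf combined this with generic smoothness to compute cohomological stable pair invariants component by component, in terms of Bethe roots. Proposition \ref{prop:class} adapts their description to DT theory and to ordered points, and we prove it in full.

Passing to connected graphs is Mayer's cluster expansion \cite{MM}. It was applied to instanton partition functions in \cite{NS1,MY}, where it explains a simple pole like the one in Theorem \ref{thm:log}. Higher genus formulas governed by the residue at such a pole are familiar in gauge theory \cite{NS2}. Reductions to the small diagonal appear for Hilbert schemes of points in \cite{Li,Ren} and \cite[Sec.~5.3]{Oko}. Wuebben \cite{Wue} has recently used a different passage from a disk to a curve to prove a symmetry of stable pair indices. What we add is the common integrand $W_\bS$, which lets one expansion identify the invariants of an arbitrary curve with the vertex, without evaluating either.

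\section{Skew plane partitions}\label{sec:spp}

\subsection{Young diagrams}
Order $\BZ^2_{\geq0}$ componentwise, and let $e_1,e_2$ be the standard basis. We write $t^p=t_1^{p_1}t_2^{p_2}$ for $p=(p_1,p_2)$. A bar over a Laurent polynomial inverts its monomials, and a bar over a $K$-theory class denotes its dual.

A \emph{Young diagram} is a finite lower set $\lambda\subset\BZ^2_{\geq0}$. For $\Box\in\lambda$, the lengths $\ell(\Box)$ and $a(\Box)$ count the integers $m\geq1$ with $\Box+me_1\in\lambda$ and $\Box+me_2\in\lambda$, respectively. Put
\[
n(\lambda)=\sum_{p\in\lambda}p_1,\qquad n(\overline\lambda)=\sum_{p\in\lambda}p_2,\qquad \sZ_\lambda(t)=\sum_{p\in\lambda}t^{-p}.
\]
The \emph{arm-leg formula} \cite[Prop.~5.8]{Nak} is the identity
\begin{equation}\label{eq:armleg}
T_\lambda(t):=\sZ_\lambda+t_1t_2\overline\sZ_\lambda-(1-t_1)(1-t_2)\sZ_\lambda\overline\sZ_\lambda=\sum_{\Box\in\lambda}(w_\Box+w'_\Box).
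\end{equation}

Fix $\lambda$ and let $P=\BZ^2_{\geq0}\setminus\lambda$. A \emph{skew plane partition} is a finitely supported non-increasing function $\bn\colon P\to\BZ_{\geq0}$, $p\mapsto n_p$. Its size is $|\bn|=\sum n_p$. For $p\in P$ set
\[
m'_p=n_p-n_{p+e_1},\qquad m''_p=n_p-n_{p+e_2},\qquad m_p=n_p-n_{p+e_1+e_2},
\]
and let $\omega(\bn)=\sum_{p\in P}(m'_p+m''_p-m_p)$.

\subsection{Blocks}
\begin{definition}
A \emph{block} is a non-empty set $S\subset P$ such that $\lambda\cup S$ is a Young diagram and any two boxes of $S$ are joined within $S$ by steps $\pm e_1,\pm e_2$.
\end{definition}

The symbol $\bS=(S_1,\dots,S_r)$ always denotes an ordered sequence of blocks, repetitions allowed, and $r\geq0$ denotes its length. Put $|\bS|=\sum_a|S_a|$. There are finitely many $\bS$ with a given value of $|\bS|$. The sum of the indicator functions of the $S_a$ is a skew plane partition $\bn$, and we call $\bS$ a \emph{decomposition} of $\bn$.

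We count decompositions by the classical device of pairing incoming with outgoing edges in a directed graph.

\begin{lemma}\label{lem:count}
Every decomposition of a skew plane partition $\bn$ has length $\omega(\bn)$, and the number of decompositions is
\[
\omega(\bn)!\prod_{p\in P}\frac{m_p!}{m'_p!\,m''_p!}.
\]
In particular, $\bn$ has a decomposition.
\end{lemma}

\begin{proof}
Draw the box $p$ as the square $p+[0,1]^2$. The \emph{border} of a Young diagram $\mu$ is the boundary of the union of the squares of $\BZ^2_{\geq0}\setminus\mu$. It is an infinite lattice path with steps $e_1$ and $-e_2$, and we direct all unit edges in this way. Call an edge or a lattice point \emph{inner} if it lies in the union of the squares of $P$ and is not contained in the border of $\lambda$. The inner edges are those separating $p$ from $p+e_i$, and the inner points are the points $p+e_1+e_2$, for $p\in P$.

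For $\mu\supset\lambda$, the border of $\mu$ leaves that of $\lambda$ once for each connected component of $\mu\setminus\lambda$. So blocks correspond bijectively to \emph{excursions}, that is, directed paths of inner edges whose two ends lie on the border of $\lambda$ and whose other vertices are inner. The excursion of $S$ consists of the edges separating some $p\in S$ from $p+e_i\notin S$.

Give the edge between $p$ and $p+e_i$ the multiplicity $n_p-n_{p+e_i}$. These differences determine a finitely supported function on $P$. Hence $\bS$ decomposes $\bn$ exactly when its excursions together use each inner edge as often as its multiplicity.

Replace each inner edge by that many labelled parallel arrows. At the inner point $p+e_1+e_2$ the multiplicities telescope, so $m_p$ arrows arrive and $m_p$ arrows leave. There are no directed cycles. A partition of all the arrows into excursions is therefore the same as a bijection between arriving and leaving arrows at every inner point, and there are $\prod_pm_p!$ such partitions. An excursion has one more arrow than it has inner points, so each partition has $\omega(\bn)$ parts. This gives $\omega(\bn)!\prod_pm_p!$ ordered partitions. On forgetting the labels, each decomposition of $\bn$ is obtained $\prod_pm'_p!\,m''_p!$ times.
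\end{proof}

\subsection{The 1-leg vertex}
In the conventions of \cite{Mon}, the vertex of \cite{MNOP,NO} is $\V_\lambda=\sum_\bn\he(-\sv_\bn)\,q^{|\bn|}$, where
\begin{align*}
\sZ_\bn&=\sum_{p\in P}\sum_{\alpha=0}^{n_p-1}t^{-p}t_3^{-\alpha},\\
\sv_\bn&=\sZ_\bn-t_1t_2t_3\overline\sZ_\bn-(1-t_1)(1-t_2)\left(\overline\sZ_\lambda\sZ_\bn-t_3\sZ_\lambda\overline\sZ_\bn+(1-t_3)\sZ_\bn\overline\sZ_\bn\right).
\end{align*}
The \emph{$\TT$-fixed part} of such an expression is its coefficient of $t_1^0t_2^0$. Write $\{m\}=t_3+t_3^2+\dots+t_3^m$.

\begin{lemma}\label{lem:fixed}
The $\TT$-fixed part of $\sv_\bn$ is $\sum_{p\in P}\left(\{m'_p\}+\{m''_p\}-\{m_p\}\right)$. In particular, it has rank $\omega(\bn)$ and no constant term, so $\he(-\sv_\bn)$ is defined.
\end{lemma}

\begin{proof}
We have $(1-t_3)\overline\sZ_\bn=\sum_{p\in P}t^p(1-t_3^{n_p})$ and $(1-t_1)(1-t_2)\sum_{p\geq0}t^p=1$. Hence, as formal Laurent series in $t_1,t_2$,
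\[
\sv_\bn=\sZ_\bn\,(1-t_1)(1-t_2)\sum_{p\in P}t^pt_3^{n_p}-t_3\overline\sZ_\bn\left(t_1t_2-(1-t_1)(1-t_2)\sZ_\lambda\right).
\]
The second term has no fixed part, because $P$ is an upper set in $\BZ^2_{\geq 0}$ disjoint from $\lambda$. The fixed part of the first term is
\[
\sum_{p\in P}\sum_{\epsilon\in\{0,1\}^2}(-1)^{\epsilon_1+\epsilon_2}\sum_{\alpha=0}^{n_{p+\epsilon}-1}t_3^{n_p-\alpha}.
\]
The innermost sum equals $\{n_p\}-\{n_p-n_{p+\epsilon}\}$, and the four terms $\pm\{n_p\}$ cancel.
\end{proof}

\subsection{The integrand}
Consider monomials $t^\mu e^\xi$, where $\mu\in\BZ^2$ and $\xi$ is an integral linear form in some formal variables. Define
\begin{equation}\label{eq:a}
\ha(t^\mu e^\xi)=\begin{cases}1/[t^\mu e^\xi]&\text{if }\mu\neq0,\\ \xi/[e^\xi]=1-\xi^2/24+\cdots&\text{if }\mu=0.\end{cases}
\end{equation}
These are invertible power series over $\BK$. We extend $\ha$ to integer combinations of monomials by taking sums to products. It commutes with integral linear substitutions of the formal variables.

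Given $\bS$, introduce variables $\xi_{1a},\xi_{2a}$ and $\delta_{ab}=\delta_{ba}$ for $1\leq a,b\leq r$. Put $u_{ia}=t_ie^{\xi_{ia}}$ and $y_{ab}=e^{\delta_{ab}}$, and define
\[
Q_a=\sum_{p\in S_a}u_{1a}^{-p_1}u_{2a}^{-p_2}\prod_{\substack{b<a\\ p\in S_b}}y_{ab}^{-1},\qquad R_a=\sZ_\lambda(u_{1a},u_{2a}),
\]
\begin{equation}\label{eq:vS}
\sv_\bS=\sum_{a=1}^r\Bigl(Q_a-u_{1a}u_{2a}y_{aa}\overline Q_a-(1-u_{1a})(1-u_{2a})\Bigl(\overline R_aQ_a-y_{aa}R_a\overline Q_a+\sum_{b=1}^r(1-y_{ab})Q_a\overline Q_b\Bigr)\Bigr).
\end{equation}
Our integrand is the power series
\[
W_\bS=\ha(\sv_\bS)\in\BK[\![\xi_{ia},\delta_{ab}]\!].
\]
Let $\sigma$ be the substitution $\xi_{1a}\mapsto z_1$, $\xi_{2a}\mapsto z_2$, $\delta_{ab}\mapsto z_3$ for all $a,b$.

\begin{prop}\label{prop:vertex}
In $\BK[\![z_1,z_2,z_3]\!][z_3^{-1}][\![q]\!]$ we have
\[
\V_\lambda(t_1e^{z_1},t_2e^{z_2},e^{z_3})=\sum_\bS\frac{q^{|\bS|}}{r!}\,z_3^{-r}\sigma(W_\bS).
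\]
\end{prop}

\begin{proof}
Evaluate $\sZ_\bn$ and $\sv_\bn$ at $(t_1e^{z_1},t_2e^{z_2},e^{z_3})$, and let $\bS$ decompose $\bn$. As $S_a$ runs through the blocks containing $p$, the number of earlier blocks containing $p$ runs through $0,\dots,n_p-1$. Thus $\sigma(\sum_aQ_a)=\sZ_\bn$, and so $\sigma(\sv_\bS)=\sv_\bn$.

On a monomial $x$ with non-trivial $\TT$-weight, $\ha(x)=\he(-x)$. On $x=e^{jz_3}$ with $j\geq1$, we have $\ha(x)=jz_3\,\he(-x)$. Lemma \ref{lem:fixed} therefore gives
\[
\sigma(W_\bS)=\he(-\sv_\bn)\cdot z_3^{\omega(\bn)}\prod_{p\in P}\frac{m'_p!\,m''_p!}{m_p!}.
\]
By Lemma \ref{lem:count}, the decompositions of $\bn$ together contribute $\he(-\sv_\bn)\,q^{|\bn|}$ to the sum.
\end{proof}

\section{Donaldson-Thomas theory of local curves}

\subsection{The fixed locus}
Let $u_i=L_i\otimes t_i$ and $u^p=u_1^{p_1}u_2^{p_2}$, so that $\oO_X=\bigoplus_{p\geq0}u^{-p}$ as a sheaf of algebras on $C$. We suppress pullbacks along projections.

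Given $\lambda$ and $\bS$, let $\Gamma_a\subset C^r\times C$ be the graph of the $a$-th projection $\mathrm{pr}_a\colon C^r\to C$. For $p\in P$ set $D_p=\sum_{a\colon p\in S_a}\Gamma_a$. These are effective Cartier divisors, flat over $C^r$, and $D_p\geq D_{p+e_i}$. Hence $\bigoplus_{p\in P}\oO(-D_p)\otimes u^{-p}$ is the ideal of a flat family of $\TT$-invariant proper subschemes $\CZ\subset C^r\times X$, with
\begin{equation}\label{eq:OZ}
\oO_\CZ=\bigoplus_{p\in\lambda}u^{-p}\oplus\bigoplus_{p\in P}\oO_{D_p}\otimes u^{-p}.
\end{equation}
By Riemann-Roch on $C$, this family defines a morphism
\[
f_\bS\colon C^r\to M_{d,n},\qquad d=|\lambda|,\quad n=\mathbf f_\lambda+|\bS|.
\]
Its fibres are finite, since the subscheme $f_\bS(x)$ determines the set $\{x_1,\dots,x_r\}$.

\begin{lemma}\label{lem:cover}
The scheme $M_{d,n}$ is covered by the images of the finitely many maps $f_\bS$ with $|\lambda|=d$ and $\mathbf f_\lambda+|\bS|=n$. In particular, it is projective.
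\end{lemma}

\begin{proof}
The ideal of a $\TT$-invariant proper subscheme has the form $\bigoplus_pI_p\otimes u^{-p}$. The ideals $I_p\subset\oO_C$ increase with $p$, and almost all equal $\oO_C$. So $\lambda=\{p\mid I_p=0\}$ is a Young diagram, whose size is the degree $d$. For $p\in P$, the ideal $I_p$ defines an effective divisor on $C$. At each point $x\in C$ the multiplicities of these divisors form a skew plane partition, which is zero for almost all $x$. Decompose it by Lemma \ref{lem:count}, and place each of the resulting blocks at $x$. This exhibits the subscheme as a value of some $f_\bS$. The quasi-projective scheme $M_{d,n}$ is thus proper.
\end{proof}

\subsection{The virtual tangent class}
Let $\Delta_{ab}\subset C^r$ be the diagonal $x_a=x_b$. We read the symbols in \eqref{eq:vS} as the equivariant line bundles
\[
u_{ia}=\mathrm{pr}_a^*u_i,\qquad y_{aa}=\mathrm{pr}_a^*T_C,\qquad y_{ab}=\oO(\Delta_{ab})\quad(a\neq b)
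\]
on $C^r$, and $\xi_{ia},\delta_{ab}$ as their non-equivariant first Chern classes. Note that $y_{ab}=\oO(\Gamma_b)|_{\Gamma_a}$ for all $a,b$, including $a=b$.

\begin{prop}\label{prop:tangent}
In $K^0_\TT(C^r)$ we have $f_\bS^*T^{\vir}=\chi(C,T_\lambda(u))+\sv_\bS$. The fixed part of this class has rank $r$.
\end{prop}

\begin{proof}
The complex $\RR\mathcal Hom(\CI,\CI)_0$ is supported on the universal subscheme, so we may compute on the projective completion of $X$. By base change, $f_\bS^*T^{\vir}$ is the pushforward to $C^r$ of the class
\[
1-(1-\oO_\CZ)(1-\overline{\oO_\CZ})=\oO_\CZ+\overline{\oO_\CZ}-\oO_\CZ\overline{\oO_\CZ}.
\]
Filter $\oO_\CZ$ by powers of the ideal of the zero section $\iota$. This gives $\oO_\CZ=\iota_*\CF$ in $K$-theory, where $\CF$ is the class of \eqref{eq:OZ} on $C^r\times C$. The normal bundle of $\iota$ is $u_1\oplus u_2$, so the Koszul resolution gives
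\[
\overline{\iota_*\CF}=\iota_*(u_1u_2\overline\CF),\qquad \iota^*\iota_*\CF=(1-u_1^{-1})(1-u_2^{-1})\CF.
\]
With $\pi\colon C^r\times C\to C^r$ the projection, we obtain
\begin{equation}\label{eq:T}
f_\bS^*T^{\vir}=\RR\pi_*\left(\CF+u_1u_2\overline\CF-(1-u_1)(1-u_2)\CF\overline\CF\right).
\end{equation}

Let $\gamma_a=1-\oO(-\Gamma_a)$ be the class of $\oO_{\Gamma_a}$. Add the components of $D_p$ one at a time, using $\oO_{D+\Gamma_a}=\oO_D+\oO(-D)\gamma_a$. The result is
\[
\CF=\sZ_\lambda(u)+\sum_aQ_a\gamma_a.
\]
Insert this in \eqref{eq:T} and apply the relations
\[
u_i\gamma_a=u_{ia}\gamma_a,\qquad\overline\gamma_a=-y_{aa}\gamma_a,\qquad\gamma_a\overline\gamma_b=(1-y_{ab})\gamma_a,\qquad\RR\pi_*\gamma_a=1.
\]
The terms with no $\gamma_a$ or $\overline\gamma_a$ give $\chi(C,T_\lambda(u))$, and the others give \eqref{eq:vS}.

By \eqref{eq:armleg}, the class $\chi(C,T_\lambda(u))$ has no fixed part. Setting all formal variables to zero turns $\sv_\bS$ into $\sv_\bn|_{t_3=1}$, where $\bS$ decomposes $\bn$. So the fixed part has rank $\omega(\bn)=r$, by Lemmas \ref{lem:fixed} and \ref{lem:count}.
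\end{proof}

\subsection{The virtual class}
\begin{prop}\label{prop:class}
In the rational Chow group of $M=M_{d,n}$,
\[
[M]^{\vir}=\sum_{|\lambda|=d}\ \sum_{|\bS|=n-\mathbf f_\lambda}\frac1{r!}\,f_{\bS*}[C^r].
\]
\end{prop}

\begin{proof}
Let $x\in C^r$ have distinct coordinates, and put $Z=f_\bS(x)$. Write $D_p\subset C$ also for the fibre of $D_p$ over $x$, which is reduced. The tangent space of $M$ at $Z$ is $\Hom_X(I_Z,\oO_Z)^\TT$. An element of it is determined by its weight components
\[
\varphi_p\in\Hom_C(\oO(-D_p),\oO_{D_p})=\bigoplus_{a\colon p\in S_a}T_{x_a}C,\qquad p\in P.
\]
By $\oO_X$-linearity, these commute with the maps $\oO(-D_p)\to\oO(-D_{p+e_i})$ and $\oO_{D_p}\to\oO_{D_{p+e_i}}$. If $p$ and $p+e_i$ lie in $S_a$, both maps are the identity near $x_a$, so $\varphi_p$ and $\varphi_{p+e_i}$ have the same component in $T_{x_a}C$. Since each $S_a$ is connected, the tangent space has dimension at most $r$.

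On the other hand, $f_\bS(C^r)$ has dimension $r$. Hence $M$ is smooth of dimension $r$ at $Z$, and $f_\bS(C^r)$ is an irreducible component. By Lemma \ref{lem:cover} every component arises in this way, and by Proposition \ref{prop:tangent} its dimension is the virtual dimension of $M$ along it. So $[M]^{\vir}$ is a linear combination of the classes of the components. Virtual classes restrict to open subschemes, and on a smooth scheme of the expected dimension the virtual class is the fundamental class \cite[Sec.~5]{BF}. All coefficients therefore equal $1$.

A general point $Z$ of an $r$-dimensional component lies on no other component, and all its preimages $(\bS,x)$ have length $r$ and distinct coordinates. The subscheme $Z$ determines $\lambda$ and the unordered set of pairs $(x_a,S_a)$, because $S_a=\{p\mid x_a\in D_p\}$. Its preimages are the $r!$ orderings of this set. The maps $f_\bS$ thus have total degree $r!$ over the component.
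\end{proof}

\subsection{Riemann-Roch}
Virtual Riemann-Roch \cite[Cor.~3.4]{FG} states that, for a projective scheme $M$ with a perfect obstruction theory and for $V\in K^0(M)$,
\[
\chi(M,\oO^{\vir}\otimes V)=\int_{[M]^{\vir}}\ch(V)\td(T_M^{\vir}).
\]

\begin{corollary}\label{cor:integrals}
For all $d\geq0$,
\[
\DT_d(X,q)=\sum_{|\lambda|=d}q^{\mathbf f_\lambda}\,\mathsf E_\lambda\sum_\bS\frac{q^{|\bS|}}{r!}\int_{C^r}W_\bS.
\]
\end{corollary}

\begin{proof}
Apply virtual Riemann-Roch to \eqref{eq:DT}. A Chern root $\xi$ of the fixed part of $T^{\vir}$ contributes $e^{-\xi/2}\cdot\xi/(1-e^{-\xi})=\xi/[e^\xi]$, through $K_{\vir}^{1/2}$ and the Todd class. A Chern root $\xi$ of the part of weight $t^\mu\neq1$ contributes $1/[t^\mu e^\xi]$. Regarding \eqref{eq:a} as a multiplicative characteristic class, the coefficient of $q^n$ is therefore $\int_{[M_{d,n}]^{\vir}}\ha(T^{\vir})$.

Since $\chi(C,u^\mu)=(1-g+\mu_1k_1+\mu_2k_2)\,t^\mu$, formula \eqref{eq:armleg} gives $\ha(\chi(C,T_\lambda(u)))=\mathsf E_\lambda$. Propositions \ref{prop:tangent} and \ref{prop:class} and the projection formula now give the claim.
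\end{proof}

\section{Universality}

\subsection{Connected terms}
Fix $\lambda$. The \emph{graph} of a monomial in the variables $\xi_{ia},\delta_{ab}$ has vertices $1,\dots,r$, with an edge between $a\neq b$ whenever $\delta_{ab}$ divides the monomial. For $r\geq1$, let $W_\bS^\circ$ be the sum of the terms of $W_\bS$ whose graph is connected. A connected graph has at least $r-1$ edges, so
\[
H(z_1,z_2,z_3)=\sum_{\bS\colon r\geq1}\frac{q^{|\bS|}}{r!}\,z_3^{1-r}\sigma(W_\bS^\circ)
\]
lies in $q\BK[\![z_1,z_2,z_3,q]\!]$. We integrate such a series over $C$ by setting
\[
z_1=c_1(L_1),\qquad z_2=c_1(L_2),\qquad z_3=c_1(T_C).
\]

\begin{prop}\label{prop:exp}
We have
\begin{align}
\V_\lambda(t_1e^{z_1},t_2e^{z_2},e^{z_3})&=\exp(H/z_3),\label{eq:local}\\
\sum_\bS\frac{q^{|\bS|}}{r!}\int_{C^r}W_\bS&=\exp\int_CH.\label{eq:global}
\end{align}
\end{prop}

\begin{proof}
Let $\Pi$ be a set partition of $\{1,\dots,r\}$. For $B\in\Pi$, let $\bS_B$ be the subsequence of $\bS$ indexed by $B$, with the induced order and the corresponding variables. Set $\delta_{ab}=0$, that is $y_{ab}=1$, whenever $a$ and $b$ lie in different parts. Then \eqref{eq:vS} becomes $\sum_B\sv_{\bS_B}$, so $W_\bS$ becomes $\prod_BW_{\bS_B}$. The terms whose graph has connected components $\Pi$ are unaffected by this substitution, so their sum is $\prod_BW^\circ_{\bS_B}$. Hence
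\begin{equation}\label{eq:cluster}
W_\bS=\sum_\Pi\prod_{B\in\Pi}W^\circ_{\bS_B}.
\end{equation}

The \emph{exponential formula} \cite[Cor.~5.1.6]{Sta} states that $h_r=\sum_\Pi\prod_{B\in\Pi}h^\circ_{|B|}$ implies $\sum_{r\geq0}h_r/r!=\exp\sum_{r\geq1}h^\circ_r/r!$. We use it for series $h_r^\circ$ divisible by $q^r$, so that both sides converge $q$-adically. Let $\langle W\rangle$ denote either $z_3^{-r}\sigma(W)$ or $\int_{C^r}W$. Both operations are multiplicative on the products in \eqref{eq:cluster}. Taking $h^\circ_r$ to be the sum of $q^{|\bS|}\langle W_\bS^\circ\rangle$ over the sequences of length $r$, we get
\begin{equation}\label{eq:expformula}
\sum_\bS\frac{q^{|\bS|}}{r!}\langle W_\bS\rangle=\exp\sum_{\bS\colon r\geq1}\frac{q^{|\bS|}}{r!}\langle W_\bS^\circ\rangle.
\end{equation}
For the first operation this is \eqref{eq:local}, by Proposition \ref{prop:vertex}.

For the second, take a monomial $m$ with connected graph and choose a spanning tree. The corresponding $r-1$ diagonals meet transversally along the small diagonal $C\subset C^r$. There $\xi_{ia}$ restricts to $c_1(L_i)$, and every $\delta_{ab}$ restricts to $c_1(T_C)$. Therefore
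\[
\int_{C^r}m=\int_Cz_3^{1-r}\sigma(m),
\]
where the power of $z_3$ is cancelled before integrating. So \eqref{eq:expformula} is \eqref{eq:global}.
\end{proof}

\subsection{The full partition function}\label{sec:full}
It remains to expand $H$ to first order.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Write
\[
H=\Phi_\lambda+H_1z_1+H_2z_2+\Psi_\lambda z_3+(\text{terms of degree at least $2$ in }z_1,z_2,z_3).
\]
Setting $z_1=z_2=0$ in \eqref{eq:local} gives the first assertion. For $i=1,2$, the left side of \eqref{eq:local} depends on $t_i$ and $z_i$ only through $t_ie^{z_i}$. Hence $\partial H/\partial z_i=t_i\,\partial H/\partial t_i$, and so $H_i=t_i\,\partial\Phi_\lambda/\partial t_i$. Since
\[
\int_CH=k_1H_1+k_2H_2+(2-2g)\Psi_\lambda,
\]
the second assertion follows from Corollary \ref{cor:integrals} and \eqref{eq:global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
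Put $t_3=e^z$. By \eqref{eq:local},
\begin{align*}
\log\left(\V_\lambda(t_1,t_2,t_3)\,\V_\lambda(t_1,t_2,t_3^{-1})\right)&=\frac{H(0,0,z)-H(0,0,-z)}z=2\Psi_\lambda+O(z),\\
\log\frac{\V_\lambda(t_1,t_2,t_3^{-1})}{\V_\lambda(t_1t_3^2,t_2,t_3^{-1})}&=\frac{H(2z,0,-z)-H(0,0,-z)}z=2H_1+O(z),\\
\log\frac{\V_\lambda(t_1,t_2,t_3^{-1})}{\V_\lambda(t_1,t_2t_3^2,t_3^{-1})}&=\frac{H(0,2z,-z)-H(0,0,-z)}z=2H_2+O(z).
\end{align*}
So the three specialisations at $t_3=1$ exist, and the vertex factors of $\widehat A_\lambda,\widehat B_\lambda,\widehat C_\lambda$ are $e^{2\Psi_\lambda},e^{H_1},e^{H_2}$. The products over boxes in $\widehat A_\lambda^{1-g}\widehat B_\lambda^{k_1}\widehat C_\lambda^{k_2}$ multiply to $\mathsf E_\lambda$, and the explicit powers of $q$ in Theorem \ref{thm:main} multiply to $q^{\mathbf f_\lambda}$. The formula of Theorem \ref{thm:main} therefore agrees term by term with that of Theorem \ref{thm:log}.
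\end{proof}

\begin{remark}
The cohomological version of Theorem \ref{thm:main}, also proved in \cite{Mon}, follows in the same way. Let $s_1,s_2$ be the equivariant parameters. Replace the two values in \eqref{eq:a} by $1/(\mu_1s_1+\mu_2s_2+\xi)$ and $1$, and replace $\he$ by the equivariant Euler class. Virtual Riemann-Roch is then not needed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem{FG} B. Fantechi and L. G\"ottsche, \emph{Riemann-Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. \textbf{14} (2010), 83--115.

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

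\bibitem{GLMRS} M. Graffeo, P. Lella, S. Monavari, A. T. Ricolfi and A. Sammartano, \emph{The geometry of double nested Hilbert schemes of points on curves}, arXiv:2310.09230.

\bibitem{HT} D. Huybrechts and R. P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann. \textbf{346} (2010), 545--569.

\bibitem{Li} J. Li, \emph{Zero dimensional Donaldson-Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006), 2117--2171.

\bibitem{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande, \emph{Gromov-Witten theory and Donaldson-Thomas theory, I}, Compos. Math. \textbf{142} (2006), 1263--1285.

\bibitem{MM} J. E. Mayer and M. Goeppert Mayer, \emph{Statistical mechanics}, Wiley, 1940.

\bibitem{MY} C. Meneghelli and G. Yang, \emph{Mayer-cluster expansion of instanton partition functions and thermodynamic Bethe ansatz}, arXiv:1312.4537.

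\bibitem{Mon22} S. Monavari, \emph{Double nested Hilbert schemes and the local stable pairs theory of curves}, Compos. Math. \textbf{158} (2022), 1799--1849.

\bibitem{Mon} S. Monavari, \emph{The refined local Donaldson-Thomas theory of curves}, arXiv:2506.14359.

\bibitem{Nak} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{NO} N. Nekrasov and A. Okounkov, \emph{Membranes and sheaves}, Algebr. Geom. \textbf{3} (2016), 320--369.

\bibitem{NS1} N. Nekrasov and S. Shatashvili, \emph{Quantization of integrable systems and four dimensional gauge theories}, arXiv:0908.4052.

\bibitem{NS2} N. Nekrasov and S. Shatashvili, \emph{Bethe/gauge correspondence on curved spaces}, J. High Energy Phys. (2015), no.~1, 100.

\bibitem{Oko} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

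\bibitem{OP} A. Okounkov and R. Pandharipande, \emph{The local Donaldson-Thomas theory of curves}, Geom. Topol. \textbf{14} (2010), 1503--1567.

\bibitem{Ren} J. V. Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. \textbf{21} (2017), 253--314.

\bibitem{Sch} M. Schimpf, \emph{Stable pairs on local curves and Bethe roots}, arXiv:2409.09508.

\bibitem{Sta} R. P. Stanley, \emph{Enumerative combinatorics, Vol.~2}, Cambridge University Press, 1999.

\bibitem{Wue} B. J. Wuebben, \emph{Circle exchange for stable pairs on balanced local curves}, arXiv:2612.13019.

\end{thebibliography}

\end{document}
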